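\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\cO{\mathcal O}
\def\cP{\mathcal P}
\def\cX{\mathcal X}
\def\cY{\mathcal Y}
\def\cZ{\mathcal Z}
\def\gg{\mathfrak{g}}
\newcommand{\K}{\mathbb{K}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\coker}{coker}

\title{Hasse--Witt matrices and Clifford's bound in towers of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\cX$ be a curve of genus at least $2$ in characteristic $p>0$. By a theorem of Raynaud, $\cX$ always has non-ordinary unramified covers. We prove that the corank of the Hasse--Witt matrix is nevertheless negligible compared with the genus along every sequence of unramified covers that exhausts the fundamental group of $\cX$, or merely its maximal pro-$\ell$ quotient for one prime $\ell\ne p$. The same holds for tame covers, and for weakly ramified Galois covers, with a fixed branch locus. We also prove an analogue in characteristic $p$ of L\"uck's approximation theorem for the cohomology of an arbitrary vector bundle on $\cX$, and an explicit bound for Hilbert class field towers over finite fields. These results come from one inequality: up to an explicit small error, passing to a homology cover halves the best constant in Clifford's bound for semistable bundles of slope at most $\gg-1$.
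\end{abstract}

\maketitle

\section{Introduction}

Let $\cX$ be a curve of genus $\gg(\cX)$ over an algebraically closed field $\K$ of characteristic $p>0$. Its Hasse--Witt matrix describes the action of Frobenius on $H^1(\cX,\cO)$. The corank of this matrix is the \emph{$a$-number} $a(\cX)$, and its stable rank is the $p$-rank $\gamma(\cX)$. The curve is ordinary when $a(\cX)=0$, or equivalently $\gamma(\cX)=\gg(\cX)$.

Curves with many automorphisms are Galois covers with few branch points, and a basic problem is to decide how close such a cover is to being ordinary. Nakajima \cite{N} showed that on an ordinary curve all second ramification groups are trivial. Korchm\'aros and Timpanella \cite{KT} have recently found the optimal exponent in the resulting bound for the number of automorphisms. When the Galois group is a $p$-group and the base is ordinary, Nakajima's condition is also sufficient, by the Deuring--Shafarevich formula. This formula is how Montanucci and Zini \cite{MZ} show that the generalized Artin--Mumford curves $L_1(X)\cdot L_2(Y)=1$ are ordinary.

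For other groups there is no such formula, even without ramification. Abelian covers of large exponent prime to $p$ are controlled by Raynaud's theta divisor; see \cite{R1,T}. On the other hand, Raynaud \cite{R2} proved that every curve of genus at least $2$ has a non-ordinary unramified Galois cover of degree prime to $p$. In ramified towers the $a$-number can be a positive proportion of the genus; see \cite{BC} and Remark \ref{examples}. Our aim is to show that this does not happen in towers that contain enough non-abelian covers and satisfy Nakajima's condition.

Let $S$ be a finite, possibly empty, set of points of $\cX$, and let $\ell$ be a prime. A sequence of separable covers $\cY_i\to\cX$, unramified outside $S$, is \emph{$\ell$-exhaustive} if every Galois cover of $\cX$ of $\ell$-power degree which is unramified outside $S$ is a subcover of $\cY_i$ for all large $i$. The covers $\cY_i$ need not be nested or Galois, and their degrees are arbitrary. Any tower exhausting the tame fundamental group of $\cX\setminus S$ is an example, for every $\ell\neq p$.

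\begin{theorem}\label{th1}
Assume that $2\gg(\cX)-2+|S|>0$ and $\ell\ne p$. Let $\cY_i\to\cX$ be an $\ell$-exhaustive sequence in which each cover is either tame, or Galois with trivial second ramification groups. Then
$$\lim_{i\to\infty}\frac{a(\cY_i)}{\gg(\cY_i)}=0 .$$
\end{theorem}

Nothing is assumed on the $p$-rank of $\cX$, which may be superspecial.

The $a$-number is the dimension of the space of sections of a semistable bundle of slope $\gg-1$, and we treat all such bundles together. For a curve of genus $\gg\ge2$, put
$$c(\cX)=\sup\left\{\frac{h^0(\cX,E)}{(\gg-1)\rk E}\ \Big|\ E\ne0 \text{ semistable of slope at most } \gg-1\right\}.$$
Clifford's theorem bounds $c(\cX)$ by $\frac12+\frac1{\gg-1}$. Let $\cX[n]$ denote the maximal unramified abelian cover of $\cX$ of exponent dividing $n$. Our main result is the following.

\begin{theorem}\label{th2}
Let $\cX$ be a curve of genus $\gg\geq2$.
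\begin{itemize}
\item[(I)] If $\cY=\cX[n]$ with $p\nmid n$, and $\nu=n^2$, then
\begin{equation}\label{half}
c(\cY)\le\frac12\,c(\cX)+\frac{\gg}{(\gg-1)\nu}.
\end{equation}
\item[(II)] If $\cX$ is defined over $\mathbb F_q$ and $\cY$ is its Hilbert class field cover, that is, the maximal unramified abelian cover in which a given $\mathbb F_q$-rational point splits completely, then \eqref{half} holds with $\nu=(\sqrt q-1)^2$.
\item[(III)] If $\cX$ is ordinary, then $c(\cX[p])\le\frac12\,c(\cX)$.
\end{itemize}
\end{theorem}

Iteration gives a bound that does not depend on the base curve and that holds for all further unramified covers.

\begin{theorem}\label{th3}
Let $\cX_k\to\cdots\to\cX_0$ be a tower with $\gg(\cX_0)\geq2$ whose steps are all as in {\rm(I)} with the same $n$, or all as in {\rm(II)} with the same $q$. Then every unramified cover $\cY$ of $\cX_k$ satisfies
$$c(\cY)\le 2^{1-k}+\frac4\nu,\qquad a(\cY)\le(p-1)\Big(2^{1-k}+\frac4\nu\Big)(\gg(\cY)-1).$$
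\end{theorem}

In topology, L\"uck's theorem \cite{L} says that normalized rational Betti numbers converge along residual towers of Galois covers. Its proof is spectral, and does not carry over to cohomology groups that are vector spaces in characteristic $p$. We obtain the following counterpart for coherent cohomology.

\begin{theorem}\label{th4}
Let $\gg(\cX)\ge2$, and let $f_i:\cY_i\to\cX$ be an $\ell$-exhaustive sequence with $S=\emptyset$. Assume that $\ell\ne p$ or that $\cX$ is ordinary. If $E$ is a vector bundle on $\cX$ with Harder--Narasimhan quotients $E_1,\dots,E_m$, then
$$\lim_{i\to\infty}\frac{h^0(\cY_i,f_i^*E)}{\deg f_i}=\sum_{j=1}^m\max\{0,\chi(E_j)\}.$$
In particular the limit is an integer. After division by $\rk E$, the convergence is uniform in $E$.
\end{theorem}

There is also a consequence for Brill--Noether theory in higher rank. For curves on complex K3 surfaces, the bound of Feyzbakhsh and Li \cite{FL} gives $c(\cX)\le\frac14+o(1)$ as $\gg\to\infty$.

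\begin{theorem}\label{th5}
For every $\varepsilon>0$ and every sufficiently large $\gg$, there is a curve $\cX$ of genus $\gg$ over $\K$ with $c(\cX)<\varepsilon$.
\end{theorem}

Theorem \ref{th1} concerns the rank of the Hasse--Witt matrix, and hence the rank of each fixed iterate. We do not prove the stronger statement that $\gamma(\cY_i)/\gg(\cY_i)\to1$, and we leave it open.

Section \ref{sec2} contains the facts on vector bundles and Jacobians that we need. Theorem \ref{th2} is proved in Section \ref{sec3}. The other theorems are deduced in Section \ref{sec4}, which ends with examples showing the role of the hypotheses.

The proof cuts a bundle into a subbundle and a quotient, each of which inherits almost all of its unexpected cohomology. The first-order argument behind this step is familiar from generic vanishing \cite{GL} and from Faltings' criterion for semistability \cite{F}. Its linear algebra goes back to Flanders \cite{Fl}, and also underlies the comparison of commutative and non-commutative rank in \cite{FR}. Shrinking a polarization by an isogeny is the covering trick of Pardini \cite{P}. The error term comes from Hacon's theorem \cite{H} on pluri-theta divisors.

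\section{Background and Preliminary Results}\label{sec2}

Curves are projective, non-singular and irreducible. In Sections \ref{sec2} and \ref{sec3}, $\cX$ has genus $\gg\geq2$, canonical bundle $\omega$, and Jacobian $J$ with theta divisor $\Theta$. Numerical equivalence is written $\equiv$. For a vector bundle $E$ of slope $\mu(E)$, the Riemann--Roch theorem reads $\chi(E)=(\mu(E)-\gg+1)\rk E$.

If $E$ is semistable with $\mu(E)\le\gg-1$ and $D$ is an effective divisor of degree $\gg$, then $E(-D)$ has no sections. Hence $h^0(E)\le\gg\rk E$, so that
\begin{equation}\label{trivial}
c(\cX)\le\gg/(\gg-1)\le2 .
\end{equation}
Semistability is preserved by pull-back along a separable cover, because the Harder--Narasimhan filtration on the Galois closure descends.

Let $F$ be the absolute Frobenius morphism of $\cX$, and let $B=F_*\cO/\cO$. This is a vector bundle of rank $p-1$ with $\chi(B)=0$, and $H^0(B)$ is the kernel of Frobenius on $H^1(\cO)$. The following result is due to Raynaud; see \cite[Section 4]{R1}.

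\begin{theorem}\label{raynaud}
For a general line bundle $L$ of degree $0$, $H^0(B\otimes L)=0$. In particular, $B$ is semistable of slope $\gg-1$.
\end{theorem}

It follows that
\begin{equation}\label{anumber}
a(\cX)\le(p-1)\,c(\cX)\,(\gg-1).
\end{equation}

The next result is due to Hacon \cite{H}.

\begin{theorem}\label{hacon}
Let $(A,\Theta)$ be a principally polarized abelian variety over $\K$. If $D\in|m\Theta|$, then $\mult_xD\le m\dim A$ for every $x\in A$.
\end{theorem}

The same bound holds for every effective divisor $D\equiv m\Theta$, since such a divisor is a translate of a member of $|m\Theta|$.

For a vector bundle $E$ on $\cX$, define
$$\chi^+(E)=\max_{M}\chi(M),\qquad \chi^-(E)=\max_{Q}\,(-\chi(Q)),$$
where $M$ ranges over the subsheaves and $Q$ over the quotient sheaves of $E$, zero included. Then $\chi^+(E)-\chi^-(E)=\chi(E)$. We call
\begin{equation}\label{excess}
e(E)=h^0(E)-\chi^+(E)=h^1(E)-\chi^-(E)
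\end{equation}
the \emph{excess} of $E$. It is non-negative, because $\chi(M)\le h^0(M)\le h^0(E)$.

\begin{lemma}\label{HN}
Let $E_1,\dots,E_m$ be the Harder--Narasimhan quotients of $E$. Then
$$\chi^+(E)=\sum_j\max\{0,\chi(E_j)\},\qquad e(E)\le c(\cX)(\gg-1)\rk E .$$
\end{lemma}

\begin{proof}
A subsheaf $M$ of $E$ has a filtration with quotients $M_j\subseteq E_j$, and $\chi(M_j)\le\max\{0,\chi(E_j)\}$ by semistability. Equality holds for all $j$ when $M$ is the step of the filtration which collects the slopes greater than $\gg-1$. This proves the formula.

Put $b_j=c(\cX)(\gg-1)\rk E_j$. If $\mu(E_j)\le\gg-1$, then $h^0(E_j)\le b_j$. Otherwise $\omega\otimes E_j^\vee$ is semistable of slope less than $\gg-1$, and Serre duality gives $h^0(E_j)\le\chi(E_j)+b_j$. The inequality follows from $h^0(E)\le\sum_jh^0(E_j)$.
\end{proof}

\begin{lemma}\label{cover}
Let $f:\cY\to\cX$ be a separable cover whose different has degree $R$.
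\begin{itemize}
\item[(i)] If $E$ is semistable on $\cY$ with $\mu(E)\le\gg(\cY)-1$, then $\chi^+(f_*E)\le\frac12R\rk E$.
\item[(ii)] $c(\cY)\le c(\cX)+R/(2\gg(\cY)-2)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $d=\deg f$, and let $M_1$ be the first step of the Harder--Narasimhan filtration of $f_*E$. The bundle $f^*M_1$ is semistable, and by adjunction it has a non-zero map to $E$. By the Hurwitz genus formula,
$$d\,\mu(M_1)\le\gg(\cY)-1=d(\gg-1)+R/2 .$$
Thus every subsheaf $M$ of $f_*E$ has $\chi(M)\le\frac R{2d}\rk M$. Since $\rk f_*E=d\rk E$, this gives (i). By (i) and Lemma \ref{HN},
$$h^0(E)=e(f_*E)+\chi^+(f_*E)\le\big(c(\cX)\,d(\gg-1)+R/2\big)\rk E .$$
As $d(\gg-1)\le\gg(\cY)-1$, (ii) follows.
\end{proof}

\begin{lemma}\label{matrix}
Let $\phi=\phi_0+t\phi_1+\cdots$ be a matrix over $\K[[t]]$, and let $\rho$ be the rank of the map $\ker\phi_0\to\coker\phi_0$ induced by $\phi_1$. Then $\phi$ has rank at least $\rk\phi_0+\rho$ over $\K((t))$.
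\end{lemma}

\begin{proof}
Let $s=\rk\phi_0$. Choose bases in which $\phi_0=\mathrm{diag}(I_s,0)$ and the lower right block of $\phi_1$ is $\mathrm{diag}(I_\rho,0)$. The leading minor of $\phi$ of size $s+\rho$ is then congruent to $t^\rho$ modulo $t^{\rho+1}$.
\end{proof}

\section{The constant $c(\cX)$ under abelian covers}\label{sec3}

Let $E$ be a vector bundle on $\cX$. Each $\xi\in H^1(\cX,\cO)$ defines by cup product a linear map $H^0(E)\to H^1(E)$. Let $\rho(E)$ be the largest rank of these maps. When $\rho(E)$ is small, Lemma \ref{HN} improves by a factor of two.

\begin{proposition}\label{split}
Every vector bundle $E$ on $\cX$ satisfies
$$e(E)\le\tfrac12\,c(\cX)(\gg-1)\rk E+\rho(E).$$
\end{proposition}

\begin{proof}
Write $\rho=\rho(E)$, and choose $\xi_0$ whose cup product has rank $\rho$. Let $V\subseteq H^0(E)$ be its kernel and $W\subseteq H^1(E)$ its image. For each $\xi$, the map $\xi_0+t\xi$ has rank at most $\rho$ for all $t\in\K$, and hence also over $\K(t)$. By Lemma \ref{matrix},
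\begin{equation}\label{compress}
\xi\cup V\subseteq W\qquad\text{for all }\xi\in H^1(\cO).
\end{equation}

Let $M\subseteq E$ be the saturation of the image of the evaluation map $V\otimes\cO\to E$, and put $Q=E/M$. Both are vector bundles, possibly zero. The cokernel of $V\otimes\cO\to M$ is a torsion sheaf, and $H^1$ is right exact on a curve. Therefore $V\otimes H^1(\cO)\to H^1(M)$ is surjective. By \eqref{compress}, the image of $H^1(M)$ in $H^1(E)$ lies in $W$. Since also $V\subseteq H^0(M)$, we obtain
$$h^0(M)\ge h^0(E)-\rho,\qquad h^1(Q)\ge h^1(E)-\rho .$$
Subsheaves of $M$ are subsheaves of $E$, and quotients of $Q$ are quotients of $E$. Hence $\chi^+(M)\le\chi^+(E)$ and $\chi^-(Q)\le\chi^-(E)$. The two expressions in \eqref{excess} now give
$$e(M)\ge e(E)-\rho,\qquad e(Q)\ge e(E)-\rho .$$
Adding these inequalities and applying Lemma \ref{HN} to $M$ and $Q$ yields
$$2e(E)-2\rho\le c(\cX)(\gg-1)(\rk M+\rk Q)=c(\cX)(\gg-1)\rk E .\qedhere$$
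\end{proof}

We next bound $\rho$ for direct images. Let $\iota:\cX\to J$ be an Abel--Jacobi embedding and $\lambda:J\to J$ a separable isogeny. The pull-back of $\lambda$ along $\iota$ is an irreducible unramified cover $\cX_\lambda\to\cX$; see \cite[Chapter VI]{S}. Let $\dagger$ be the Rosati involution. The characteristic polynomial of $\lambda\lambda^\dagger$ has positive real roots, and we denote the smallest one by $\nu(\lambda)$.

\begin{proposition}\label{cup}
Let $f:\cY=\cX_\lambda\to\cX$ be as above, of degree $d$. For every vector bundle $E$ of rank $r$ on $\cY$,
$$\rho(f_*E)\le\frac{\gg\,d\,r}{\nu(\lambda)} .$$
\end{proposition}

\begin{proof}
Write $\rho=\rho(f_*E)$ and assume $\rho>0$. Let $J_\cY$ be the Jacobian of $\cY$, with theta divisor $\Theta_\cY$. There is a morphism $j:\cY\to J$ with $\iota\circ f=\lambda\circ j$. Applying $\Pic^0$, and identifying $J$ with its dual, we obtain a factorization
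$$f^*=h\circ\lambda^\dagger:J\to J_\cY$$
for some homomorphism $h:J\to J_\cY$. The proof has three steps.

\smallskip
\emph{Step 1. We represent the cohomology of the twists of $E$ by a map of bundles on $J$.}
Let $\cP$ be the Poincar\'e bundle on $\cY\times J_\cY$, normalized to be trivial on $\{y_0\}\times J_\cY$ for one point $y_0$. Its restriction to each $\{y\}\times J_\cY$ is then algebraically trivial. Choose reduced effective divisors $D,D'$ on $\cY$ of such large degrees that
$$H^1(E(D)\otimes L)=0,\qquad H^0(E(D-D')\otimes L)=0\qquad\text{for all }L\in J_\cY .$$
Let $P$, $T$, $T'$ be the pull-backs under $h$ of the direct images on $J_\cY$ of $E(D)\otimes\cP$ and of its restrictions to $D\times J_\cY$ and $D'\times J_\cY$. These vector bundles have the following properties.
\begin{itemize}
\item[(a)] $T$ and $T'$ are direct sums of line bundles in $\Pic^0(J)$, and $P$ is a subbundle of $T'$.
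\item[(b)] The restriction map $\phi:P\to T$ computes the cohomology of the family $E\otimes h(x)$, $x\in J$, compatibly with base change.
\item[(c)] $\det P\equiv-r\,h^*\Theta_\cY$.
\end{itemize}
For $r=1$, (c) is the classical formula for the first Chern class of a Picard bundle \cite{Ma}. The general case follows by filtering $E$ with line bundle quotients, for $\deg D$ large.

Let $s$ be the generic rank of $\phi$ and $s_0$ its rank at the origin. Take $\xi\in H^1(\cX,\cO)=T_0J$ whose cup product on the cohomology of $f_*E$ has rank $\rho$. Under the identification $H^i(\cX,f_*E)=H^i(\cY,E)$, this is cup product with $f^*\xi=dh(d\lambda^\dagger(\xi))$. Restrict $\phi$ to a formal arc through the origin with tangent vector $d\lambda^\dagger(\xi)$, and write it as $\phi_0+t\phi_1+\cdots$. Modulo $t^2$, the family in (b) is the extension of $E$ by $E$ with class $f^*\xi$. So the map $\ker\phi_0\to\coker\phi_0$ induced by $\phi_1$ is, up to sign, cup product with $f^*\xi$. Lemma \ref{matrix} gives
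\begin{equation}\label{jump}
s-s_0\ge\rho .
\end{equation}

\smallskip
\emph{Step 2. We construct an effective divisor $Z\equiv r\,h^*\Theta_\cY$ with $\mult_0Z\ge\rho$.}
The map $\bigwedge^s\phi$ is non-zero. By (a), its target is a direct sum of line bundles in $\Pic^0(J)$. Its source is
$$\textstyle\bigwedge^sP\cong\det P\otimes\bigwedge^{\rk P-s}P^\vee .$$
Again by (a), this is a quotient of a direct sum of line bundles $\det P\otimes\beta$ with $\beta\in\Pic^0(J)$. Hence some composite
$$\textstyle\det P\otimes\beta\longrightarrow\bigwedge^sP\longrightarrow\bigwedge^sT\longrightarrow\alpha,\qquad\alpha,\beta\in\Pic^0(J),$$
is non-zero. Let $Z$ be its divisor of zeros. By (c), $Z\equiv r\,h^*\Theta_\cY$. Near the origin, an equation of $Z$ lies in the ideal of the $s\times s$ minors of $\phi$. Each of these minors vanishes there to order at least $s-s_0$. By \eqref{jump}, $\mult_0Z\ge\rho$.

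\smallskip
\emph{Step 3. We compare $Z$ with $\Theta$.}
The norm map $J_\cY\to J$ is dual to $f^*$, and its composite with $f^*$ is multiplication by $d$. Therefore
$$(\lambda^\dagger)^*h^*\Theta_\cY\equiv d\,\Theta .$$
Let $\nu'$ be rational with $0<\nu'<\nu(\lambda)$. The class $(\lambda^\dagger)^*\Theta-\nu'\Theta$ corresponds to the totally positive symmetric element $\lambda\lambda^\dagger-\nu'$ of $\mathrm{End}(J)\otimes\mathbb Q$, so it is ample; see \cite[Section 21]{Mu}. Since $\lambda^\dagger$ is an isogeny and
$$(\lambda^\dagger)^*\Big(\frac{dr}{\nu'}\Theta-Z\Big)\equiv\frac{dr}{\nu'}\big((\lambda^\dagger)^*\Theta-\nu'\Theta\big),$$
the class $\frac{dr}{\nu'}\Theta-Z$ is ample too. Thus, for $m$ large and divisible, there is an effective divisor $Z'$ with $mZ+Z'\equiv\frac{mdr}{\nu'}\Theta$. Theorem \ref{hacon} and Step 2 give $m\rho\le\gg\,mdr/\nu'$. Let $\nu'$ tend to $\nu(\lambda)$.
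\end{proof}

\subsection{Proof of Theorem \ref{th2}}

Let $f:\cY\to\cX$ be the cover under consideration, of degree $d$. Let $E$ be a semistable bundle on $\cY$ of rank $r$ and slope at most $\gg(\cY)-1=d(\gg-1)$. By Lemma \ref{cover}(i), $\chi^+(f_*E)=0$, so that $h^0(E)=e(f_*E)$. Proposition \ref{split} applied to $f_*E$ gives
\begin{equation}\label{key}
\frac{h^0(E)}{(\gg(\cY)-1)\,r}\le\frac12\,c(\cX)+\frac{\rho(f_*E)}{(\gg-1)\,d\,r}.
\end{equation}

In case (I), $\cY=\cX_\lambda$ with $\lambda$ the multiplication by $n$, and $\nu(\lambda)=n^2$.

In case (II), let $\iota$ send the given rational point to the origin, and let $\pi$ be the $q$-Frobenius endomorphism of $J$. By class field theory, $\cY=\cX_\lambda$ with $\lambda=1-\pi$; see \cite[Chapter VI]{S}. The roots of the characteristic polynomial of $\lambda\lambda^\dagger$ are the numbers $|1-\alpha|^2$, where $\alpha$ runs over the eigenvalues of $\pi$. Since $|\alpha|=\sqrt q$, we have $\nu(\lambda)\ge(\sqrt q-1)^2$.

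In both cases, \eqref{half} follows from \eqref{key} and Proposition \ref{cup}.

In case (III), $H^1(\cX,\cO)$ is spanned over $\K$ by its Frobenius-invariant elements, because $\cX$ is ordinary. These are the classes of unramified Artin--Schreier covers, and they vanish on $\cX[p]$. Thus $f^*\xi=0$ for every $\xi\in H^1(\cX,\cO)$, so $\rho(f_*E)=0$. The claim follows from \eqref{key}.\qed

\section{Towers of covers}\label{sec4}

\subsection{Proof of Theorem \ref{th3}}

By \eqref{trivial} and Theorem \ref{th2}, we have $c(\cX_0)\le2$ and $c(\cX_{i+1})\le\frac12c(\cX_i)+2/\nu$. By induction, $c(\cX_k)\le2^{1-k}+4/\nu$. Lemma \ref{cover}(ii) gives $c(\cY)\le c(\cX_k)$, and \eqref{anumber} gives the bound on $a(\cY)$.\qed

\subsection{Proof of Theorems \ref{th1} and \ref{th4}}

Both theorems rest on the following statement.

\begin{proposition}\label{limit}
Under the hypotheses of Theorem \ref{th1} or of Theorem \ref{th4}, we have $\gg(\cY_i)\ge2$ for large $i$, and $c(\cY_i)\to0$.
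\end{proposition}

\begin{proof}
Assume first that $\ell\ne p$, and fix $\varepsilon>0$. For a cover $\cZ\to\cX$, let $S_\cZ$ be the set of points lying over $S$. We show that there is a Galois cover $\cZ\to\cX$ of $\ell$-power degree, unramified outside $S$, such that
\begin{equation}\label{few}
\gg(\cZ)\ge2,\qquad|S_\cZ|\le\varepsilon\,(\gg(\cZ)-1).
\end{equation}

If $S$ is empty, take $\cZ=\cX$. Otherwise, by \cite[Expos\'e XIII, Corollaire 2.12]{SGA}, the maximal pro-$\ell$ quotient of the fundamental group of $\cX\setminus S$ is the pro-$\ell$ completion of the fundamental group of a surface of genus $\gg(\cX)$ with $|S|$ punctures. Inertia groups are generated by loops around the punctures. This discrete group is free, hence residually an $\ell$-group. The loops have infinite order in it, because $2\gg(\cX)-2+|S|>0$. So, for any $N$, we can choose $\cZ$ with all ramification indices over $S$ at least $N$. If $d$ is its degree, then
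$$|S_\cZ|\le d|S|/N,\qquad 2\gg(\cZ)-2=d(2\gg(\cX)-2+|S|)-|S_\cZ|\ge d-|S_\cZ| .$$
For large $N$ this gives \eqref{few}.

Choose $k$ and a power $n$ of $\ell$ with $2^{1-k}+4/n^2\le\varepsilon$. Put $\cZ_0=\cZ$ and $\cZ_{j+1}=\cZ_j[n]$. Each step corresponds to a characteristic subgroup of the fundamental group, so $\cZ_k\to\cX$ is Galois of $\ell$-power degree. By Theorem \ref{th3}, $c(\cZ_k)\le\varepsilon$. Since $\cZ_k\to\cZ$ is unramified, \eqref{few} also holds for $\cZ_k$.

For large $i$, the cover $\cY_i\to\cX$ factors through $\cZ_k$. The cover $\cY_i\to\cZ_k$, of degree $d_i$ say, is unramified outside $S_{\cZ_k}$. It is again tame, or Galois with trivial second ramification groups. In either case the different exponent at a point is less than twice the ramification index. The degree of its different is therefore at most
$$2d_i|S_{\cZ_k}|\le2\varepsilon\,d_i(\gg(\cZ_k)-1)\le2\varepsilon\,(\gg(\cY_i)-1).$$
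Lemma \ref{cover}(ii) yields $c(\cY_i)\le2\varepsilon$.

It remains to consider the case where $\ell=p$, $S=\emptyset$ and $\cX$ is ordinary. Put $\cZ_0=\cX$ and $\cZ_{j+1}=\cZ_j[p]$. These are Galois covers of $\cX$ of $p$-power degree. They are ordinary, because the Hurwitz and Deuring--Shafarevich formulas multiply both $\gg-1$ and $\gamma-1$ by the degree. By Theorem \ref{th2}(III), $c(\cZ_k)\le2^{1-k}$. For each $k$, Lemma \ref{cover}(ii) gives $c(\cY_i)\le c(\cZ_k)$ for all large $i$.
\end{proof}

Theorem \ref{th1} follows from Proposition \ref{limit} and \eqref{anumber}.

For Theorem \ref{th4}, the Harder--Narasimhan quotients of $f_i^*E$ are the bundles $f_i^*E_j$. Since $f_i$ is unramified, $\chi(f_i^*E_j)=\chi(E_j)\deg f_i$. Lemma \ref{HN} applied on $\cY_i$ gives
$$0\le\frac{h^0(\cY_i,f_i^*E)}{\deg f_i}-\sum_j\max\{0,\chi(E_j)\}\le c(\cY_i)\,(\gg(\cX)-1)\rk E ,$$
and Proposition \ref{limit} completes the proof.\qed

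\subsection{Proof of Theorem \ref{th5}}

By Theorem \ref{th3}, there is a curve $\cZ$ of genus $\gg_0\ge2$ with $c(\cZ)<\varepsilon/2$. For large $\gg$, write
$$\gg-1=2d(\gg_0-1)+b,\qquad p\nmid d,\qquad 1\le b\le4(\gg_0-1).$$
Let $\cZ'\to\cZ$ be an unramified cyclic cover of degree $d$.

There is a double cover $\cX\to\cZ'$ whose different has degree $2b$. For odd $p$, take a Kummer cover with $2b$ branch points. For $p=2$, take an Artin--Schreier cover with a single branch point, given locally by $z^2+z=t^{1-2b}$. Such a cover exists because $H^2_{\text{\'et}}(\cZ',\mathbb Z/2\mathbb Z)=0$.

By the Hurwitz genus formula, $\cX$ has genus $\gg$. Lemma \ref{cover}(ii) gives $c(\cX)\le c(\cZ)+b/(\gg-1)$, which is less than $\varepsilon$ for large $\gg$.\qed

\begin{remark}\label{examples}
Theorem \ref{th1} fails if only the abelian $\ell$-covers are exhausted, and it fails without the condition on ramification. In both examples, $\cX=\mathbb P^1$ and $S=\{0,1,\infty\}$.

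(i) The Fermat curves of degree $n=\ell^i$ exhaust the abelian $\ell$-covers. Their regular differentials split into one-dimensional eigenspaces, indexed by the pairs $(u,v)$ of positive integers with $u+v<n$. The Cartier operator, whose kernel has dimension equal to the $a$-number, can reach the eigenspace $(u,v)$ only if $(pu,pv)$ reduces modulo $n$ to another such pair. The proportion of pairs with this property tends to $(p+1)/(2p)$. Hence $\liminf a/\gg\ge(p-1)/(2p)$.

(ii) Let $\cY_i'$ be an $\ell$-exhaustive sequence of Galois covers of $\ell$-power degrees $d_i$. Let $\Sigma_i$ be the reduced fibre over $\infty$, and $n_i$ the ramification index there, so that $n_i\to\infty$. Define $\cY_i\to\cY_i'$ by $z^p-z=x$, where $x$ is the coordinate on $\mathbb P^1$. Then $\gg(\cY_i)=O(d_i)$. Put $m_i=\lfloor(p-1)(n_i+1)/p\rfloor$. Every differential on $\cY_i'$ with poles bounded by $m_i\Sigma_i$ becomes regular on $\cY_i$. The Cartier operator maps $H^0(\omega(m_i\Sigma_i))$ into $H^0(\omega(\lceil m_i/p\rceil\Sigma_i))$. By the Riemann--Roch theorem,
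$$a(\cY_i)\ge\big(m_i-\lceil m_i/p\rceil\big)\frac{d_i}{n_i}\sim\Big(1-\frac1p\Big)^2d_i .$$
Sharper bounds for Artin--Schreier covers are given in \cite{BC}.
\end{remark}

\end{document}
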